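\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{\Large\bf A Unique Threshold for Quantiles of Sums\\ of Log-Concave Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $X_1,\ldots,X_n$ be independent random variables, and compare the
$u$-quantile of their sum with the sum of their $u$-quantiles. This
comparison, studied by Watson and Gordon (1986), decides whether
Value-at-Risk is subadditive, whether pooling reduces inventory, and whether
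an auctioneer should bundle. For symmetric log-concave summands, and for some
gamma families, the inequality between the two quantities is known to reverse
at a single level. We prove that this is so for arbitrary log-concave
summands, and more generally for bi-log-concave ones, without symmetry or
identical distributions. In fact, the difference of the two quantities,
divided by $(u(1-u))^{4/3}$, is strictly monotone. The threshold always lies
between $0.2846\ldots$ and $0.7153\ldots$, and both bounds are attained. We
also treat dependent log-concave pairs, and show that the distribution
functions of two sample means of different sizes from a log-concave
population cross exactly once.
\end{abstract}

\section{Introduction}\label{sec1}

Many decisions are based on a quantile, and can be taken either for each of
several components or for their total. Let $X_1,\ldots,X_n$, $n\geq 2$, be
independent r.v.'s with quantile functions $Q_1,\ldots,Q_n$, and let $Q_S$ be
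the quantile function of $S=X_1+\cdots+X_n$. The effect of aggregation is
measured by
\begin{equation}\label{1.1}
D(u)=Q_1(u)+\cdots+Q_n(u)-Q_S(u),\qquad 0<u<1.
\end{equation}
If the $X_i$ are losses, $D(u)\geq 0$ means that Value-at-Risk at level $u$
is subadditive. If they are demands, it means that pooling reduces the stock
needed for service level $u$; see Ayd\i n, Guler and Kay\i\c{s} (2012).

When the means are finite, $D$ integrates to zero, so it takes both signs
unless it vanishes identically. The basic question is whether it changes sign
only once, and where. The comparison goes back to Watson and Gordon (1986),
who obtained results for symmetric distributions, gamma distributions and
differences of identically distributed r.v.'s. Liu and David (1989) continued
their work and considered the corresponding problem for expected order
statistics. In auction theory, Chakraborty (1999) used a regularity condition
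of single-crossing type to obtain a critical number of bidders below which
bundling is profitable.

To our knowledge, a single threshold has been established only under
symmetry or in parametric families. For symmetric log-concave summands the
threshold is $1/2$. This follows from Proschan (1965) for weighted i.i.d.\
r.v.'s, and from the convexity of floating bodies (Meyer and Reisner (1991))
in general. For weighted i.i.d.\ gamma r.v.'s the question is a case of the
unique crossing conjecture of Diaconis and Perlman (1990), which Yu (2017)
proved for shape parameter at least $1$, using special properties of gamma
convolutions.

The main result of this article answers the question for all independent
summands with log-concave densities. It holds, more generally, whenever each
d.f.\ $F_i$ and each survival function $1-F_i$ is log-concave. We show that
$D(u)/(u(1-u))^{4/3}$ is strictly increasing, so that $D$ has exactly one
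zero, and we find the best bounds for this zero (Theorem \ref{theo5.1}).
Some shape restriction is needed, since $D$ can change sign three times for
two i.i.d.\ summands with a symmetric unimodal density (section \ref{sec7}).

The obstacle to an induction on $n$ is that a sum of functions with one sign
change may have several. We therefore look for a stronger property that is
preserved under addition. It turns out that a linear combination of $Q'(u)$
and $Q(u)$, with coefficients depending on $u$ alone, is subadditive over
independent summands (Theorem \ref{theo4.1}). The proof combines hazard rate
inequalities with an explicit computation for exponential r.v.'s (section
\ref{sec3}). Section \ref{sec6} uses a different method, based on
Pr\'ekopa's theorem, for two dependent summands and for sample means.

\section{Quantiles of bi-log-concave distributions}\label{sec2}

Throughout, $u\in(0,1)$ denotes a level, and
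\[
v=1-u,\qquad L=-\log v .
\]
The r.v.'s $E,E_1,E_2$ are independent standard exponentials,
$x_+=\max\{x,0\}$, and $\leq_{\rm st}$ is the usual stochastic order.

\begin{defi}
A non-degenerate r.v.\ $X$ with d.f.\ $F$ belongs to the class BLC
(bi-log-concave) if $\log F$ and $\log(1-F)$ are concave functions from $\R$
to $[-\infty,0]$.
\end{defi}

The term is due to D\"umbgen, Kolesnyk and Wilke (2017). The class contains
every r.v.\ with a log-concave density, and it is closed under the maps
$X\mapsto aX+c$, $a\neq 0$. We need the following known facts.

\begin{prop}\label{prop2.1}
{\rm (i)} If $X\in{\rm BLC}$, then $F$ is continuous, and on the interval
$J=\{x:0<F(x)<1\}$ it has a positive, bounded and continuous derivative $f$.
On $J$, the function $f/(1-F)$ is non-decreasing and $f/F$ is
non-increasing.\\
{\rm (ii)} If two independent r.v.'s have log-concave survival functions,
so does their sum. Consequently, {\rm BLC} is closed under independent sums.
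\end{prop}

Part (i) is contained in D\"umbgen, Kolesnyk and Wilke (2017, Theorem 1).
Part (ii) is the convolution theorem of Barlow, Marshall and Proschan (1963).
It is usually stated for non-negative r.v.'s, and extends to the real line by
conditioning each r.v.\ to exceed $-M$ and letting $M\to\infty$. Applying it
also to the negatives of the r.v.'s gives the assertion about BLC.

We put $f=0$ outside $J$. By (i), the quantile function $Q=F^{-1}$ is
continuously differentiable on $(0,1)$, with derivative
\[
q(u)=Q'(u)=\frac{1}{f(Q(u))}.
\]

\begin{lem}\label{lem2.1}
Let $X\in{\rm BLC}$, fix $u$, write $q=q(u)$, and suppose that $Q(u)=0$. Then
\begin{equation}\label{2.1}
f(x)\geq\frac{F(x)}{uq}\ \ \mbox{for } x<0,\qquad
f(x)\geq\frac{1-F(x)}{vq}\ \ \mbox{for } x\geq 0,
\end{equation}
and
\begin{equation}\label{2.2}
X\leq_{\rm st} vq\,(E-L).
\end{equation}
\end{lem}
\begin{proof}
At $x=0$ the ratios $f/F$ and $f/(1-F)$ equal $1/(uq)$ and $1/(vq)$, so
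(\ref{2.1}) follows from their monotonicity. Outside $J$ it is trivial. The
concave function $\log(1-F)$ lies below its tangent at $0$. Hence
$1-F(x)\leq\min\{1,ve^{-x/(vq)}\}$ for all $x$, which is (\ref{2.2}).
\end{proof}

By (\ref{2.2}), applied to translates of $X$ and $-X$, every member of BLC
has a finite mean.

\section{A tractable case: two exponential summands}\label{sec3}

For $X_1=E_1$ and $X_2=E_2$ we have $Q_1(u)+Q_2(u)=2L$ and
$\Pr[S>2L]=(1+2L)e^{-2L}$. Therefore $D(u)$ has the sign of $e^L-1-2L$. Let
$L^*=1.2564\ldots$ be the positive root of $e^L=1+2L$. The threshold in this
familiar example is
\begin{equation}\label{3.1}
u^*=1-e^{-L^*}=0.7153\ldots.
\end{equation}
For unequal scales we need two estimates. The first is closely related to
the two-variable results of Bock, Diaconis, Huffer and Perlman (1987) and
Diaconis and Perlman (1990); we give a direct proof.

\begin{lem}\label{lem3.1}
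Let $0<r\leq 1$.\\
{\rm (i)} If $L\geq L^*$, then $\Pr[E_1+rE_2>(1+r)L]\leq e^{-L}$.\\
{\rm (ii)} If $L\geq\log 2$, then $\Pr[E_1+rE_2>(1+r)L+3r/4]<e^{-L}$.
\end{lem}
\begin{proof}
(i) The case $r=1$ was treated above. For $r<1$ put $x=(1-r)/(1+r)$ and
$h(z)=ze^{-L/z}$. The probability in question is
\[
M(x)=\frac{h(\frac{1+x}{2})-h(\frac{1-x}{2})}{x}=\frac1x\int_0^x\psi(y)\,dy,
\qquad
\psi(y)=\frac{h'(\frac{1+y}{2})+h'(\frac{1-y}{2})}{2}.
\]
Since $h''(z)=L^2z^{-3}e^{-L/z}$, the sign of $\psi'(y)$ is that of
$4Ly/(1-y^2)-6\,{\rm artanh}\,y$, that is, the sign of
\[
4L-6\,\frac{(1-y^2)\,{\rm artanh}\,y}{y}
=4L-6+12\sum_{j=1}^{\infty}\frac{y^{2j}}{4j^2-1}.
\]
This expression is increasing in $y$. Hence $\psi'$ changes sign at most once
on $(0,1)$, and only from $-$ to $+$. The same is true of $M'$, because
$x^2M'(x)$ tends to $0$ at $0$ and has derivative $x\psi'(x)$. Thus
\[
M(x)\leq\max\{M(0+),M(1-)\}=\max\{(1+2L)e^{-2L},\,e^{-L}\}=e^{-L}.
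\]

(ii) Put $c=L+3/4$. Splitting according to whether $E_1>L$, and using the
lack of memory of $E_1$, we obtain
\begin{equation}\label{3.2}
e^{L}\,\Pr[E_1+rE_2>L+rc]
=1-\Pr[E_1+rE_2\leq rc]+e^{-c}\int_0^Le^{-w(1-r)/r}\,dw .
\end{equation}
Since $r\leq1$,
\[
\Pr[E_1+rE_2\leq rc]=r\int_0^ce^{-ry}(1-e^{y-c})\,dy
\geq r\left(1-(1+c)e^{-c}\right).
\]
The integral in (\ref{3.2}) is at most $r(1+L)$. Indeed, it is at most $L$,
which suffices if $r\geq L/(1+L)$, and it is at most $r/(1-r)$, which
suffices otherwise. So the RHS of (\ref{3.2}) is at most
$1-r\left(1-(2+c+L)e^{-c}\right)$, and it remains to check that
\[
e^{L+3/4}>2L+11/4 .
\]
At $L=\log 2$ the two sides are $4.23\ldots$ and $4.13\ldots$, and for
$L\geq\log2$ the left side has the larger derivative.
\end{proof}

Through (\ref{2.2}), these estimates extend to the whole class.

\begin{cor}\label{cor3.1}
Let $X_1,X_2\in{\rm BLC}$ be independent, with sum $S$, and put
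$b=Q_S(u)-Q_1(u)-Q_2(u)$.\\
{\rm (i)} If $u\geq u^*$, then $b\leq 0$.\\
{\rm (ii)} If $u\geq 1/2$, then $b<\frac34\,v\min\{q_1(u),q_2(u)\}$.
\end{cor}
\begin{proof}
We may assume that $Q_1(u)=Q_2(u)=0$ and that $r=q_2(u)/q_1(u)\leq1$. By
(\ref{2.2}) and independence,
\[
S\leq_{\rm st}vq_1(u)\left(E_1+rE_2-(1+r)L\right).
\]
Lemma \ref{lem3.1} gives $\Pr[S>0]\leq v$ in case (i), and
$\Pr[S>\frac34vq_2(u)]<v$ in case (ii).
\end{proof}

\section{A subadditive functional of the quantile function}\label{sec4}

We now bound the density of a sum from below, at one of its quantiles.

\begin{lem}\label{lem4.1}
Let $X_1,X_2\in{\rm BLC}$ be independent, with densities $f_1,f_2$ and sum
$S$. Fix $u$, write $q_i=q_i(u)$, and suppose that
\[
Q_1(u)=Q_2(u)=0,\qquad q_2\leq q_1,\qquad b=Q_S(u)\geq0 .
\]
Put
\[
\varphi=f_S(b),\qquad a_i=\varphi q_i,\qquad
\gamma=\frac1\varphi\int_0^bf_1(x)f_2(b-x)\,dx .
\]
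Then
\begin{align}
a_1+a_2-1&\geq\frac{a_2(u-v+\gamma)}{u},\label{4.1}\\
a_1+a_2-1&\geq-\frac{4\gamma\,b\varphi}{3uv}.\label{4.2}
\end{align}
\end{lem}
\begin{proof}
The densities are bounded, so their convolution is continuous and
\begin{equation}\label{4.3}
\varphi=\int_{-\infty}^{\infty}f_1(x)f_2(b-x)\,dx .
\end{equation}
Also $\varphi>0$, by Proposition \ref{prop2.1}. Define
\[
e_i=\frac{\Pr[X_i<0,\ S>b]}{uv},\qquad T=\Pr[X_1>0,\ X_2>0,\ S\leq b].
\]
Since $b\geq0$, at most one summand is negative on the event $\{S>b\}$.
Hence $v=\Pr[S>b]=uv(e_1+e_2)+v^2-T$, that is,
\begin{equation}\label{4.4}
e_1+e_2=1+\frac{T}{uv}\geq1 .
\end{equation}

First apply (\ref{2.1}) to $f_1$ in the formula $\varphi=\E[f_1(b-X_2)]$. This
gives
\[
a_1\geq\frac{\Pr[X_2>b,\ S\leq b]}{u}+\frac{\Pr[X_2\leq b,\ S>b]}{v}.
\]
Let $p=\Pr[X_2>b]$. Splitting according to the sign of $X_1$, we have
$\Pr[X_2>b,\ S>b]=vp+uve_1$. The two numerators above are therefore
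$up-uve_1$ and $v-vp-uve_1$. The terms in $p$ cancel, and the same argument
applies with the indices interchanged. We conclude that
\begin{equation}\label{4.5}
a_1\geq1-e_1,\qquad a_2\geq1-e_2 .
\end{equation}

Next apply only the second inequality of (\ref{2.1}) in (\ref{4.3}): to
$f_2$ on the range $x<0$, and to $f_1$ on the range $x>b$. This gives
\[
(1-\gamma)\varphi\geq
\frac{\Pr[X_1<0,\ S>b]}{vq_2}+\frac{\Pr[X_2<0,\ S>b]}{vq_1}
=u\left(\frac{e_1}{q_2}+\frac{e_2}{q_1}\right).
\]
Using $a_2\leq a_1$, (\ref{4.4}) and (\ref{4.5}), we get
\[
\frac{1-\gamma}{u}
\geq e_1\left(\frac1{a_2}-\frac1{a_1}\right)+\frac{e_1+e_2}{a_1}
\geq(1-a_1)\left(\frac1{a_2}-\frac1{a_1}\right)+\frac1{a_1}
=\frac{1-a_1}{a_2}+1 .
\]
Thus $1-a_1\leq a_2(v-\gamma)/u$, which is (\ref{4.1}).

By (\ref{4.4}) and (\ref{4.5}) we also have $a_1+a_2-1\geq-T/(uv)$. So
(\ref{4.2}) will follow from
\begin{equation}\label{4.6}
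T\leq\tfrac43\,\gamma\,b\varphi .
\end{equation}
This is trivial for $b=0$, so let $b>0$. Let $G_i$ be the conditional d.f.\
of $X_i$ given $X_i>0$, and let $G$ be the convolution of $G_1$ and $G_2$,
with continuous density $g$. Then
\[
T=v^2G(b),\qquad \gamma\varphi=v^2g(b).
\]
Since $\Pr[X_1<0,\ S>b]\leq u\Pr[X_2>b]$, we have $e_1\leq1-G_2(b)$, and
similarly $e_2\leq1-G_1(b)$. Now (\ref{4.4}) shows that
$G_1(b)+G_2(b)\leq1$, and therefore
\[
G(b)\leq G_1(b)G_2(b)\leq\tfrac14 .
\]
Each $1-G_i$ is log-concave, so $-\log(1-G)$ is convex by Proposition
\ref{prop2.1}(ii). It vanishes at $0$, and hence
\[
\frac{b\,g(b)}{1-G(b)}\geq-\log(1-G(b))\geq G(b).
\]
The last two displays give $G(b)\leq\frac43b\,g(b)$, which is (\ref{4.6}).
\end{proof}

For $u<1/2$, inequality (\ref{4.1}) is useful when $\gamma$ is large and
(\ref{4.2}) when $\gamma$ is small. Together with Corollary \ref{cor3.1},
they give one inequality that is valid at all levels.

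\begin{theo}\label{theo4.1}
For $X\in{\rm BLC}$ with quantile function $Q$, define
\[
\Lambda_u(X)=Q'(u)+\kappa(u)Q(u),\qquad
\kappa(u)=\frac{4(2u-1)}{3u(1-u)} .
\]
If $X_1,X_2\in{\rm BLC}$ are independent, then
\begin{equation}\label{4.7}
\Lambda_u(X_1+X_2)\leq\Lambda_u(X_1)+\Lambda_u(X_2),\qquad 0<u<1,
\end{equation}
and the inequality is strict for $u\neq1/2$.
\end{theo}
\begin{proof}
Translating a summand changes both sides by the same amount, so we may
assume that $Q_1(u)=Q_2(u)=0$ and $q_2(u)\leq q_1(u)$. Put $b=Q_S(u)$.

Since $Q_{-X}(1-u)=-Q_X(u)$ and $\kappa(1-u)=-\kappa(u)$, we have
$\Lambda_{1-u}(-X)=\Lambda_u(X)$. Replacing $(X_1,X_2,u)$ by
$(-X_1,-X_2,1-u)$ thus leaves the assertion unchanged, while it replaces $b$
by $-b$. So it suffices to treat two cases: $u\geq1/2$ with $b\geq0$, and
$u<1/2$ with $b>0$. In the notation of Lemma \ref{lem4.1}, inequality
(\ref{4.7}) multiplied by $\varphi$ reads
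\begin{equation}\label{4.8}
a_1+a_2-1\geq\frac{4(u-v)\,b\varphi}{3uv}.
\end{equation}

Suppose that $u\geq1/2$ and $b\geq0$. Corollary \ref{cor3.1}(ii) gives
$a_2>4b\varphi/(3v)$. Since $\gamma\geq0$, (\ref{4.8}) follows from
(\ref{4.1}), with strict inequality if $u>1/2$.

Suppose now that $u<1/2$ and $b>0$, so that the RHS of (\ref{4.8}) is
negative. If $\gamma\geq v-u$, the LHS is non-negative by (\ref{4.1}). If
$\gamma<v-u$, then (\ref{4.2}) gives (\ref{4.8}) with strict inequality.
\end{proof}

\begin{rem}
At $u=1/2$ the theorem says that the reciprocal of the density at the median
is subadditive over independent BLC summands. For symmetric log-concave
densities this is a case of Busemann's (1949) inequality, in the functional
form due to Ball (1988).
\end{rem}

\section{Uniqueness and location of the threshold}\label{sec5}

The main result now follows by adding one summand at a time.

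\begin{theo}\label{theo5.1}
Let $X_1,\ldots,X_n$, $n\geq2$, be independent members of {\rm BLC}; in
particular, they may have arbitrary log-concave densities. Let $D$ be given
by {\rm (\ref{1.1})}.\\
{\rm (i)} The function $D(u)/(u(1-u))^{4/3}$ is strictly increasing on
$(0,1)$.\\
{\rm (ii)} $D$ has exactly one zero $u_0$ in $(0,1)$, and
\[
Q_S(u)>\sum_{i=1}^nQ_i(u)\ \ \mbox{for } u<u_0,\qquad
Q_S(u)<\sum_{i=1}^nQ_i(u)\ \ \mbox{for } u>u_0 .
\]
{\rm (iii)} With $u^*$ as in {\rm (\ref{3.1})}, $1-u^*\leq u_0\leq u^*$. Both
bounds are attained for $n=2$.
\end{theo}
\begin{proof}
By Proposition \ref{prop2.1}(ii), all the partial sums belong to BLC.
Applying Theorem \ref{theo4.1} $n-1$ times, we obtain
\[
(uv)^{4/3}\frac{d}{du}\left(\frac{D(u)}{(uv)^{4/3}}\right)
=D'(u)+\kappa(u)D(u)=\sum_{i=1}^n\Lambda_u(X_i)-\Lambda_u(S)>0
\]
for all $u\neq1/2$. This proves (i). Part (ii) follows from (i), because $D$
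is continuous and $\int_0^1D(u)\,du=\sum_i\E[X_i]-\E[S]=0$.

Applying Corollary \ref{cor3.1}(i) $n-1$ times gives $D(u^*)\geq0$, so that
$u_0\leq u^*$. The r.v.'s $-X_1,\ldots,-X_n$ have threshold $1-u_0$, and this
gives the lower bound. By section \ref{sec3}, the two bounds are attained by
$(E_1,E_2)$ and $(-E_1,-E_2)$.
\end{proof}

For summands of the form $w_iX_i$, with identically distributed $X_i$, the
theorem takes the following form.

\begin{cor}\label{cor5.1}
Let $X_1,\ldots,X_n\in{\rm BLC}$, $n\geq2$, be i.i.d.\ with d.f.\ $F$, and let
$w_1,\ldots,w_n$ be positive weights with sum $1$. On $J$, the d.f.\ of
$\sum_iw_iX_i$ meets $F$ at exactly one point, and crosses it there from
below. Their common value at this point lies in $[1-u^*,u^*]$.
\end{cor}

We also obtain a threshold for expected order statistics, which is the
second comparison considered by Liu and David (1989). Take $N$ independent
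copies of $(X_1,\ldots,X_n)$. Let $X^{(i)}_{r:N}$ be the $r$-th smallest value
of the $i$-th component, let $S_{r:N}$ be the $r$-th smallest sum, and put
\[
\Delta_{r:N}=\sum_{i=1}^n\E[X^{(i)}_{r:N}]-\E[S_{r:N}].
\]

\begin{cor}\label{cor5.2}
Let the assumptions of Theorem {\rm \ref{theo5.1}} hold. Each of the
following sequences changes sign exactly once, from $-$ to $+$, and has at
most one zero term:\\
{\rm (i)} $\Delta_{1:N},\ldots,\Delta_{N:N}$, for fixed $N\geq2$;\\
{\rm (ii)} $\Delta_{N-1:N}$, $N=2,3,\ldots$.
\end{cor}
\begin{proof}
We have $\Delta_{r:N}=r\binom Nr\int_0^1D(u)u^{r-1}(1-u)^{N-r}du$, which has
the sign of
\[
I_{r:N}=\int_0^1D(u)\left(\frac{u}{u_0}\right)^{r-1}
\left(\frac{1-u}{1-u_0}\right)^{N-r}du .
\]
By Theorem \ref{theo5.1}(ii), the integrand is strictly increasing in $r$ for
every $u\neq u_0$. Since $\sum_r\Delta_{r:N}=0$, part (i) follows. For the
same reason, $I_{N-1:N}$ is strictly increasing in $N$. It is negative for
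$N=2$, by (i), and it tends to $+\infty$ by monotone convergence.
\end{proof}

\section{Dependent pairs and sample means}\label{sec6}

In this section we assume log-concave densities. We use Pr\'ekopa's (1973)
theorem, according to which integrating out some variables of a log-concave
function leaves a log-concave function. The idea of splitting a functional
into two one-sided parts, to each of which a Brunn--Minkowski inequality
applies, goes back to Hadwiger's (1956) work on moments of inertia.

For r.v.'s $Y$ and $Z$ with continuous d.f.'s and equal finite means, put
\begin{equation}\label{6.1}
K(t)=\E(Y-t)_+-\E(Z-t)_+,\qquad\mbox{so that}\qquad K'(t)=F_Y(t)-F_Z(t).
\end{equation}
The function $K$ vanishes at $\pm\infty$. If it is non-negative and
log-concave, then $F_Y-F_Z$ is non-negative up to some point and non-positive
after it.

\begin{theo}\label{theo6.1}
Let $(X_1,X_2)$ have a log-concave density on $\R^2$, and define $D$ by
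{\rm (\ref{1.1})}. Then there is $u_0\in(0,1)$ such that $D\leq0$ on
$(0,u_0]$ and $D\geq0$ on $[u_0,1)$.
\end{theo}
\begin{proof}
In (\ref{6.1}) take $Z=X_1+X_2$ and $Y=Q_1(U)+Q_2(U)$, with $U$ uniform on
$(0,1)$. Since $Y$ has quantile function $Q_1+Q_2$, it suffices to show that
$K$ is non-negative and log-concave. If a small independent normal vector is
added to $(X_1,X_2)$, then $Z$ and the quantile functions $Q_i$ change little
in $L^1$. Log-concavity is preserved under pointwise limits, so we may assume
that the density is positive everywhere.

For $x=(x_1,x_2)\in\R^2$ let
\[
H(x)=\E\left[(X_1-x_1)_++(X_2-x_2)_+-(Z-x_1-x_2)_+\right].
\]
If $x_1+x_2=t$, then $(Y-t)_+\leq(Q_1(U)-x_1)_++(Q_2(U)-x_2)_+$, with
equality when $x_1$ and $x_2$ are quantiles of a common level. This gives the
standard representation
\[
K(t)=\min\{H(x):x_1+x_2=t\}.
\]
Moreover, $H=H_1+H_2$, where
\[
H_1(x)=\E\left(\min\{X_1-x_1,\,x_2-X_2\}\right)_+,\quad
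H_2(x)=\E\left(\min\{x_1-X_1,\,X_2-x_2\}\right)_+ .
\]
Both functions are positive, and both are log-concave by Pr\'ekopa's theorem.

Fix $t$ and a minimizer $x$. Let $\xi_i$ be a supergradient of $\log H_i$ at
$x$, and choose $\tau\in\R^2$, $\tau\neq0$, such that $\xi_1\cdot\tau$ and
$\xi_2\cdot\tau$ have a common value $\theta$. Then
\begin{equation}\label{6.2}
H(x+s\tau)\leq e^{\theta s}H(x)\qquad\mbox{for all } s\in\R .
\end{equation}
If $\tau_1+\tau_2=0$, the LHS would tend to $+\infty$ both as $s\to+\infty$
and as $s\to-\infty$, contradicting (\ref{6.2}). So we can rescale $\tau$ to
have $\tau_1+\tau_2=1$, and then $K(t+s)\leq e^{\theta s}K(t)$ for all $s$.
Thus $\log K$ has an affine majorant touching it at each point, and is
concave.
\end{proof}

Corollary \ref{cor5.1} compares a mean with a single observation. To compare
two means we use the following lemma.

\begin{lem}\label{lem6.1}
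If $(Z,Y)$ has a log-concave density $p(z,y)$ and $\E[Y|Z]=Z$, then the
function $K$ in {\rm (\ref{6.1})} is non-negative and log-concave.
\end{lem}
\begin{proof}
By Pr\'ekopa's theorem, the functions
\[
C(z,t)=\int(y-t)_+\,p(z,y)\,dy,\qquad P(z,t)=\int(t-y)_+\,p(z,y)\,dy
\]
are log-concave on $\R^2$, and hence so is $M=\min\{C,P\}$. The assumption
$\E[Y|Z]=Z$ gives
\begin{equation}\label{6.3}
C(z,t)-P(z,t)=(z-t)f_Z(z)
\end{equation}
for almost all $z$ and all $t$. Therefore
\[
K(t)=\int\left(C(z,t)-(z-t)_+f_Z(z)\right)dz=\int M(z,t)\,dz,
\]
and a second application of Pr\'ekopa's theorem completes the proof.
\end{proof}

\begin{theo}\label{theo6.2}
Let $X_1,X_2,\ldots$ be i.i.d.\ with a log-concave density, and let $F_{(k)}$
be the d.f.\ of $\overline X_k=(X_1+\cdots+X_k)/k$. For any $m<n$ there is a
point $t_0\in J$ such that, for $t\in J$,
\[
F_{(m)}(t)>F_{(n)}(t)\ \ \mbox{if } t<t_0,\qquad
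F_{(m)}(t)<F_{(n)}(t)\ \ \mbox{if } t>t_0 .
\]
\end{theo}
\begin{proof}
Take $Y=\overline X_m$ and $Z=\overline X_n$. By exchangeability,
$\E[Y|Z]=Z$. If $f_{(k)}$ denotes the density of $\overline X_k$, then
\begin{equation}\label{6.4}
p(z,y)=\frac{n}{n-m}\,f_{(m)}(y)\,f_{(n-m)}\!\left(\frac{nz-my}{n-m}\right),
\end{equation}
which is log-concave. So Lemma \ref{lem6.1} applies. For $t\in J$ the density
$p$ is positive near $(t,t)$. Hence the log-concave functions $C$ and $P$ are
positive and continuous near $(t,t)$, and (\ref{6.3}) holds at every point
there. Thus $K$ is log-concave, positive on $J$ and zero elsewhere. In $J$,
its derivative is positive to the left of its set of maximizers and negative
to the right. It remains to show that this set is a single point.

Suppose not. Choose an open interval $I$ and $\epsilon>0$ such that $K$ is
maximal on $[t-\epsilon,t+\epsilon]$ for all $t\in I$. We use the equality
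case of the Pr\'ekopa--Leindler inequality (Dubuc (1977)): if non-negative
functions $h_0,h,h_1$ on $\R$ have the same finite positive integral and
satisfy $h^2((x+y)/2)\geq h_0(x)h_1(y)$, then $h_0(x-w)=h(x)=h_1(x+w)$ a.e.,
for some $w$. For each $t\in I$ this gives a number $w$ such that
\begin{equation}\label{6.5}
M(z-w,t-\epsilon)=M(z,t)=M(z+w,t+\epsilon)\qquad\mbox{for almost all } z .
\end{equation}
When this common value is positive, log-concavity forces $M$ to be constant
on the segment joining the three points. Letting $z\to t$, we see that
$M(t+\lambda w,t+\lambda\epsilon)$ is constant for small $|\lambda|$. If
$w\neq\epsilon$, then $C-P$ changes sign at $\lambda=0$ along this line, by
(\ref{6.3}). So $C$ equals the constant on one side of $\lambda=0$ and exceeds
it on the other, which is impossible for a log-concave function. Hence
$w=\epsilon$.

Put $\delta(z,y)=p(z+\epsilon,y+\epsilon)-p(z,y)$. By (\ref{6.5}), Fubini's
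theorem and continuity in $t$, for almost every $z$ we have
\[
\int(y-t)_+\,\delta(z,y)\,dy=0\ \ (t\in I,\ t>z),\qquad
\int(t-y)_+\,\delta(z,y)\,dy=0\ \ (t\in I,\ t<z).
\]
Differentiating twice in $t$ shows that $\delta=0$ a.e.\ on $\R\times I$. By
(\ref{6.4}),
\[
f_{(m)}(y+\epsilon)f_{(n-m)}(x+\epsilon)=f_{(m)}(y)f_{(n-m)}(x)
\]
for almost all $(x,y)\in\R\times I$. Integrating in $x$ gives
$f_{(m)}(y+\epsilon)=f_{(m)}(y)>0$. So the probability density $f_{(n-m)}$ is
periodic, a contradiction.
\end{proof}

\section{Examples and conclusions}\label{sec7}

Theorem \ref{theo5.1} applies to any independent combination of Normal,
Uniform, Logistic, Laplace and Gumbel r.v.'s, and of Gamma, Weibull and Beta
r.v.'s with shape parameters at least $1$. The first three examples below are
applications. The last two show limits of the results.
\bigskip

\noindent{\bf 1. Value-at-Risk.} For independent BLC losses, Value-at-Risk is
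superadditive below one level and subadditive above it. It is subadditive at
every level $u\geq u^*=0.7153\ldots$, whatever the number and the skewness of
the losses, and no smaller constant has this property.
\bigskip

\noindent{\bf 2. Inventory pooling.} In the newsvendor model with critical
fractile $u$, the optimal stock is the $u$-quantile of demand. If independent
BLC demands with a common critical fractile are pooled, the total optimal
stock increases for $u<u_0$ and decreases for $u>u_0$.
\bigskip

\noindent{\bf 3. Bundling in Vickrey auctions.} Suppose that $N$ bidders have
additive values for $n$ goods, their value vectors being independent copies
of $(X_1,\ldots,X_n)$. Then $\Delta_{N-1:N}$ is the expected revenue of
separate second-price auctions minus that of a single auction for the bundle.
By Corollary \ref{cor5.2}(ii), a unique critical number of bidders exists for
any number of goods with independent BLC values, with no further regularity
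condition.
\bigskip

\noindent{\bf 4. Laplace and Exponential distributions.} For two independent
r.v.'s with density $e^{-|x|}/2$ we have $q_1(1/2)=q_2(1/2)=2$ and
$q_S(1/2)=4$. So equality can hold in (\ref{4.7}) at $u=1/2$. For two
standard exponentials, $D(u)\sim-\sqrt{2u}$ as $u\to0$. Hence the exponent
$4/3$ in Theorem \ref{theo5.1}(i) cannot be replaced by any number smaller
than $1/2$. We do not claim that $4/3$ is the smallest valid exponent.
\bigskip

\noindent{\bf 5. A symmetric unimodal distribution.} Let $X_1,X_2$ be i.i.d.\
with density $f$ equal to $7/2$ for $|x|<1/25$, to $3/8$ for
$1/25\leq|x|<1$, and to $0$ elsewhere. Then $D(1-u)=-D(u)$ and
$f_S(0)=\int f^2=5/4$, so that $D'(1/2)=4/7-4/5<0$. As $u\to1$, the quantity
$2-Q_1(u)-Q_2(u)$ is of order $1-u$, while $2-Q_S(u)$ is of order
$\sqrt{1-u}$. Thus $D$ is positive near $1$, and it changes sign at least
three times.
\bigskip

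Two related problems are not solved here. The first is whether Theorem
\ref{theo6.1} holds for three or more dependent summands with a jointly
log-concave density. The second is the full log-concave analogue of the
Diaconis--Perlman conjecture, which concerns two weighted sums of i.i.d.\
r.v.'s whose weight vectors are ordered by majorization. Corollary
\ref{cor5.1} and Theorem \ref{theo6.2} settle the cases in which one sum is a
single observation, or both sums are sample means. A positive answer to the
first problem would give a single sign change in the second, because a
majorized vector is a convex combination of permutations of the vector that
majorizes it.

\end{document}
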